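# Optimal $p$-approximation by Trefftz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P(\partial)$ be a constant-coefficient differential operator and $K\subset\mathbb R^n$ a convex polytope. Whenever the polynomial solutions of $P(\partial)u=0$ are dense among all solutions, we prove that those of degree at most $p$ approximate every $H^s$ solution in $H^t(K)$ with error $O(p^{t-s})$. This is the rate of the full polynomial space, obtained with $O(p^{n-1})$ instead of $O(p^n)$ unknowns. The result covers the Laplace, wave, heat and Schrödinger equations in every dimension. For the Helmholtz equation, spherical waves and plane waves achieve the same rate, with a constant independent of the wavenumber. For harmonic polynomials on Lipschitz domains with an exterior cone condition, we determine the sharp exponent in every dimension. As an application, we obtain a nonconforming harmonic virtual element method of optimal order in both $h$ and $p$.

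## 1. Introduction

A Trefftz method approximates a solution of a differential equation, element by element, by exact solutions. In $\mathbb R^n$, a Trefftz space of degree $p$ has dimension $O(p^{n-1})$. The full polynomial space has dimension of order $p^n$ and approximates $H^s$ functions in $H^t$ with error $O(p^{t-s})$. Does the smaller space achieve the same order on solutions? The $p$-analysis of harmonic virtual elements [10] and of Trefftz methods for waves [6, 13] depends on this question.

### Previous results

* **General operators.** Malgrange [9] proved that polynomial solutions are dense among solutions on convex sets exactly when every irreducible factor of $P$ vanishes at $0$. Debrouwere and Kalmes [4] bounded the size of global approximants to solutions defined on a neighbourhood of a convex compact set. Neither result gives a rate in the degree.
* **Laplace, $n=2$.** Melenk [11] obtained the rate $(\log p/p)^{\lambda(s-t)}$ under an exterior cone condition of aperture $\lambda\pi$, using complex analysis.
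* **Laplace, $n\ge3$.** Jackson-type theorems are due to Andrievskii [1] and to Bagby, Bos and Levenberg [2]. In Sobolev norms, Moiola, Hiptmair and Perugia [12] obtained the rate $p^{-\lambda_D(s-t)}$ on star-shaped domains, with an undetermined exponent $\lambda_D>0$.
* **Helmholtz.** The estimates of [12] for spherical and plane waves inherit these rates. Their constants grow exponentially with the wavenumber times the diameter.
* **Wave equation.** Convergence in $p$ was proved in one space dimension in [8]. Moiola and Perugia [13] describe such estimates as "still elusive in the general case".
* **Nonconforming harmonic virtual elements.** The planar error bound of Mascotto, Perugia and Pichler [10] is Melenk's rate times a stability factor, whose proven bound grows faster than $p^2$. They leave the stabilization in three dimensions open.

### New results

Throughout, $n\ge2$, $0\le t<s$, and $p\ge1$ is an integer. Let $B_r$ be the ball of radius $r$ about $0$. Let $\mathcal K(r,L)$ be the class of open convex polytopes $K$ with at most $L$ facets and $B_r\subset K\subset B_1$. For $P\in\mathbb C[\zeta_1,\dots,\zeta_n]$, put
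$$\mathbb T_p(P)=\{q\text{ polynomial}:\ \deg q\le p,\ P(\partial)q=0\}.$$

**Theorem 1.** *Let $K\in\mathcal K(r,L)$ and $\deg P=m\ge1$. The following are equivalent.*

1. *Every irreducible factor of $P$ vanishes at $0$.*
2. *There is $C$ such that, for all $p$ and all $u\in H^s(K)$ with $P(\partial)u=0$,*
$$\inf_{q\in\mathbb T_p(P)}\|u-q\|_{H^t(K)}\le C\,p^{t-s}\|u\|_{H^s(K)}.\tag{1}$$

*If $P$ is homogeneous, then (1) holds with $C$ depending only on $n,m,r,L,s,t$.*

No ellipticity is assumed, and $u$ need not extend as a solution beyond $K$. The heat and free Schrödinger symbols are irreducible and vanish at $0$, so they are covered.

For $k>0$, let $\mathbb S_p(k)$ be the span of the spherical waves $|x|^{1-n/2}J_{l+n/2-1}(k|x|)\,Y_l(x/|x|)$, where $Y_l$ is a spherical harmonic of degree $l\le p$. Call a finite set $\mathcal D\subset S^{n-1}$ *$(A,p)$-norming* if
$$\max_{S^{n-1}}|Y|\le A^p\max_{\mathcal D}|Y|\quad\text{for all polynomials $Y$ of degree at most }p.$$
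Fekete sets have this property with $A=n+1$, because their Lagrange functions are bounded by $1$. Examples are $2p+1$ equispaced directions for $n=2$ and extremal systems of $(p+1)^2$ directions for $n=3$.

**Theorem 2.** *Let $K\in\mathcal K(r,L)$ and $k>0$, and let $u\in H^s(K)$ solve $\Delta u+k^2u=0$. Let $X$ be either $\mathbb S_p(k)$ or $\operatorname{span}\{e^{\mathrm ikd\cdot x}:d\in\mathcal D\}$ with $\mathcal D$ an $(A,p)$-norming set. Then*
$$\inf_{q\in X}\|u-q\|_{H^t(K)}\le C\,p^{t-s}\|u\|_{H^s(K)},$$
*where $C$ depends only on $n,r,L,s,t,A$. In particular, $C$ does not depend on $k$.*

A domain $D$ satisfies the *exterior cone condition with aperture $\lambda\pi$*, $0<\lambda\le1$, if there is $r_0>0$ such that every $y\notin D$ is the vertex of an open circular cone of half-angle $\lambda\pi/2$ and radius $r_0$ disjoint from $D$. Every convex domain satisfies it with $\lambda=1$.

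**Theorem 3.** *Let $D\subset\mathbb R^n$ be a bounded Lipschitz domain with $\mathbb R^n\setminus\overline D$ connected.*

*(a) If $D$ satisfies the exterior cone condition with aperture $\lambda\pi$, then every harmonic $u\in H^s(D)$ satisfies*
$$\inf_{q\in\mathbb T_p(\Delta)}\|u-q\|_{H^t(D)}\le C(D,\lambda,s,t)\,p^{-\lambda(s-t)}\|u\|_{H^s(D)}.$$

*(b) Let $t$ be an integer. Suppose that, near some boundary point, $D$ is the complement of a closed circular cone of half-angle $\lambda\pi/2\le\pi/2$ with vertex at that point. Then there is $c>0$ such that, for all large $p$, the infimum is at least $c\,p^{-\lambda(s-t)}\|u\|_{H^s(D)}$ for some harmonic $u\ne0$.*

A ball with a cone removed satisfies both hypotheses, so (a) is sharp for every $\lambda$ and $n$. Part (b), applied with $\lambda=1$ inside a facet, shows that (1) is sharp for the Laplacian on every convex polytope. In particular, the exponent $\lambda_K$ in [10, Lemma 3.4] must be capped at $1$.

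**Theorem 4.** *Let $\Omega\subset\mathbb R^n$ be a Lipschitz polytope partitioned into convex polytopes $K$. Suppose that each $K$ has diameter $h_K$, has at most $L$ facets, and contains a ball of radius $rh_K$. Let $u\in H^{1+s}(\Omega)$ be harmonic, with $1/2<s\le p$. Then the nonconforming harmonic virtual element solution $u_h$, with the stabilization (13) below, satisfies*
$$\sum_K|u-u_h|_{H^1(K)}^2\le C(n,r,L,s)\sum_K\Big(\frac{h_K}{p}\Big)^{2s}|u|^2_{H^{1+s}(K)}.$$

We do not treat non-elliptic operators on curved domains. Theorem 2 concerns best approximation and makes no claim about the conditioning of plane-wave bases.

### Method and conventions

The main step, Proposition 5, approximates $u$ by an entire solution of exponential type $O(\tau)$ with error $O(\tau^{t-s})$, uniformly in $P$. We extend $u$ so that its residual is a sum of derivatives of the symbol $P$ applied to sources outside $K$. We then remove each source by a contour shift towards the facets that separate it from $K$.

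The extension uses one-sided mollifiers as in Rychkov [15]. The contour shift uses an almost analytic cutoff. The division by $P$ uses the classical averaging device from the construction of fundamental solutions [7, §7.3].

The space $H^s(D)$ consists of restrictions of elements of $H^s(\mathbb R^n)$, with the quotient norm. A bounded Lipschitz domain has one extension operator that is bounded for all real $s$ [15], so these spaces form an interpolation scale. For $s\ge0$, the extension constants are uniform over $\mathcal K(r,L)$.

For a polynomial $F$, the norm $\|F\|$ is the sum of the moduli of its coefficients. On polynomials of degree at most $N$, with $N\ge1$, this norm is equivalent to the supremum on any fixed real or complex ball, up to factors $C^N$. We write $T_N$ for Taylor truncation at $0$ to degree $N$, and $\|\nu\|$ for the total variation of a measure.

## 2. Approximation by solutions of exponential type

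Constants in this section depend only on $n,m,r,L,s,t$ and the auxiliary integers introduced below. They never depend on the coefficients of $P$.

**Proposition 5.** *Let $K\in\mathcal K(r,L)$, let $P\neq0$ have degree at most $m$, and let $u\in H^s(K)$ solve $P(\partial)u=0$. For each $\tau\ge1$ there is a complex measure $\nu$ on $\{\zeta\in\mathbb C^n:|\zeta|\le C_0\tau\}$ such that $v(x)=\int e^{\zeta\cdot x}d\nu(\zeta)$ solves $P(\partial)v=0$ in $\mathbb R^n$ and*
$$\|u-v\|_{H^t(K)}\lesssim\tau^{t-s}\|u\|_{H^s(K)},\qquad\|\nu\|\lesssim\tau^{n/2}\|u\|_{H^s(K)}.$$

Write $K=\{\ell_i<0,\ i=1,\dots,L\}$, where $\ell_i(x)=\theta_i\cdot x-h_i$, $|\theta_i|=1$ and $r\le h_i\le1$. For $\alpha\in\mathbb N_0^L$ and $\beta\in\mathbb N_0^n$, set
$$P_{\alpha,\beta}=\partial_\zeta^\beta\prod_i(\theta_i\cdot\partial_\zeta)^{\alpha_i}P .$$
This vanishes unless $|\alpha|+|\beta|\le m$.

Fix $\chi\in C^\infty(\mathbb R)$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Fix $\psi\in C_c^\infty(B_2)$ with $\psi=1$ on $B_1$. Let $S_\tau$ be the Fourier multiplier with symbol $\psi(\xi/\tau)$.

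### 2.1 Removing one source

**Lemma 6.** *Let $I\subset\{1,\dots,L\}$ and $\delta>0$, and let $\alpha_i=0$ for $i\notin I$. Let $f\in L^2(\mathbb R^n)$ have compact support in $\{\ell_i\ge\delta\text{ for all }i\in I\}$. Let $N\ge1$ be an integer if $I\ne\emptyset$, and let $N=0$ otherwise. Put*
$$B=\tau^{-|\alpha|}(\tau\delta)^{-N}\|f\|_{L^2}.$$
*Then there is $w=\int e^{\zeta\cdot x}d\mu(\zeta)$, with $\mu$ supported in $\{|\zeta|\le C_0\tau\}$, such that*
$$P(\partial)w=S_\tau P_{\alpha,\beta}(\partial)f,\qquad\|\mu\|\lesssim\tau^{n/2}B,\qquad\|w\|_{H^t(K)}\lesssim\tau^tB.$$

*Proof.* Write $Q=P_{\alpha,\beta}$ and $F(\zeta)=(2\pi)^{-n}\int f(y)e^{-\zeta\cdot y}dy$. Then
$$S_\tau Q(\partial)f(x)=\int\psi(\xi/\tau)\,Q(\mathrm i\xi)F(\mathrm i\xi)\,e^{\mathrm i\xi\cdot x}d\xi.\tag{2}$$

*Step 1: contour shift.* Assume $I\neq\emptyset$. Put $\theta=\sum_{i\in I}\theta_i$, $h=\sum_{i\in I}h_i$ and $M=N+|\alpha|-1$. For $0\le\sigma\le\tau$, define
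$$\Psi(\xi,\sigma)=\chi(2\sigma/\tau)\sum_{j=0}^M\frac{(-\mathrm i\sigma\,\theta\cdot\partial_\xi)^j}{j!}\big[\psi(\xi/\tau)\big],\qquad a=-(\partial_\sigma+\mathrm i\theta\cdot\partial_\xi)\Psi .$$
The sum telescopes under this differentiation. Hence $|a|\lesssim\tau^{-1}(\sigma/\tau)^M$, and $a=0$ for $|\xi|\ge2\tau$.

For entire $H$, the function $H(\mathrm i\xi+\sigma\theta)$ is annihilated by $\partial_\sigma+\mathrm i\theta\cdot\partial_\xi$. Differentiate $\int\Psi H\,d\xi$ in $\sigma$ and integrate by parts in $\xi$. Since $\Psi(\cdot,\tau)=0$, this gives
$$\int\psi(\xi/\tau)H(\mathrm i\xi)\,d\xi=\int_0^\tau\!\!\int a(\xi,\sigma)H(\mathrm i\xi+\sigma\theta)\,d\xi\,d\sigma .$$
Applied to (2), the identity yields
$$S_\tau Q(\partial)f(x)=\int_0^\tau\!\!\int Q(\mathrm i\xi+\sigma\theta)\,b_\sigma(\xi)\,e^{\mathrm i\xi\cdot x+\sigma(\theta\cdot x-h)}d\xi\,d\sigma,\tag{3}$$
where $b_\sigma(\xi)=a(\xi,\sigma)e^{\sigma h}F(\mathrm i\xi+\sigma\theta)$. On the support of $f$ we have $\theta\cdot y\ge h+\delta$. By Plancherel's theorem,
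$$\|b_\sigma\|_{L^2}\lesssim\tau^{-1}(\sigma/\tau)^Me^{-\sigma\delta}\|f\|_{L^2},\qquad\text{so}\qquad\int_0^\tau\sigma^{-|\alpha|}\|b_\sigma\|_{L^2}\,d\sigma\lesssim B.\tag{4}$$

*Step 2: division.* There are $c>0$ and a finite ordered set $Z$ in the closed unit polydisc of $\mathbb C^I\times\mathbb C^n$ with the following property. For every polynomial $\widetilde P$ of degree at most $m$ on that space, some $\omega\in Z$ satisfies
$$\min_{|z|=1}|\widetilde P(z\omega)|\ge c\|\widetilde P\|.\tag{5}$$
Indeed, each nonzero polynomial is zero-free on some circle $\{z\omega:|z|=1\}$. This condition is open in the polynomial, and the unit sphere of polynomials is compact.

For fixed $(\xi,\sigma)$ and $\eta=(\eta',\eta'')\in\mathbb C^I\times\mathbb C^n$, put
$$\zeta(\eta)=\mathrm i\xi+\sigma\sum_{i\in I}(1+\eta_i')\theta_i+\eta'',\qquad\widetilde P(\eta)=P(\zeta(\eta)),$$
$$e_x(\eta)=\exp\Big(\mathrm i\xi\cdot x+\sigma\sum_{i\in I}(1+\eta_i')\ell_i(x)+\eta''\cdot x\Big).$$
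Then $\widetilde P\ne0$ and $P(\partial_x)e_x(\eta)=\widetilde P(\eta)e_x(\eta)$. Moreover,
$$\partial_{\eta'}^\alpha\partial_{\eta''}^\beta\widetilde P(0)=\sigma^{|\alpha|}Q(\mathrm i\xi+\sigma\theta).\tag{6}$$
Let $\omega=\omega(\xi,\sigma)$ be the first element of $Z$ satisfying (5). This choice is measurable. Define
$$w(x)=\int_0^\tau\!\!\int\!\oint_{|z|=1}\frac{Q(\mathrm i\xi+\sigma\theta)}{\widetilde P(z\omega)}\,b_\sigma(\xi)\,e_x(z\omega)\,\frac{dz}{2\pi\mathrm iz}\,d\xi\,d\sigma .$$
By (5) and (6), the quotient is $O(\sigma^{-|\alpha|})$. Applying $P(\partial)$ cancels the denominator. The mean value property in $z$ then gives the right side of (3).

*Step 3: bounds.* On the polydisc, $\operatorname{Re}(1+\eta_i')\ge0$ and $|\zeta(\eta)|\le C_0\tau$. Since $h_i>0$, the function $e_x(\eta)$ equals $e^{\zeta(\eta)\cdot x}$ times a factor independent of $x$ and of modulus at most $1$. The bound on $\|\mu\|$ now follows from (4) and $\|b_\sigma\|_{L^1}\lesssim\tau^{n/2}\|b_\sigma\|_{L^2}$.

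Next, split the integral according to the value of $\omega\in Z$. For fixed $\omega,z,\sigma$, the function $e_x(z\omega)$ equals $e^{\mathrm i\xi\cdot x}$ times a factor independent of $\xi$. This factor is bounded by $e^{\sqrt n}$ on $K$, because $\ell_i<0$ there. Plancherel's theorem in $\xi$, Minkowski's inequality in $(z,\sigma)$, and (4) give $\|w\|_{L^2(K)}\lesssim B$.

Each derivative in $x$ contributes a factor $O(\tau)$. Thus $\|w\|_{H^l(K)}\lesssim\tau^lB$ for integers $l\ge0$, and interpolation gives the bound in $H^t$.

If $I=\emptyset$, apply Steps 2 and 3 directly to (2), with $\sigma=0$ and no integration in $\sigma$. ∎

### 2.2 Proof of Proposition 5

Normalize $\|u\|_{H^s(K)}=1$. Let $U\in H^s(\mathbb R^n)$ be an extension of norm at most $2$. Choose $J$ with $2^J\le\tau<2^{J+1}$, and put
$$\delta_j=2^{-j}r/8,\qquad\chi_j=\prod_i\chi(\ell_i/\delta_j).$$
Then $\chi_j=1$ on $K$ and $\operatorname{supp}\chi_j\subset B_2$.

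*Step 1: a structured extension.* Choose finitely many $\phi_a\in C_c^\infty(B(x_a,r/4))$ with $\sum_a\phi_a=1$ on $B_2$. Choose $\rho_a\in C_c^\infty(B(x_a,r/4))$ with integral $1$ and vanishing moments of orders $1,\dots,\lceil s\rceil$. For $j\ge0$, set
$$U_{a,j}(x)=\int U(x-2^{-j}y)\rho_a(y)\,dy,\qquad z_{a,j}=U_{a,j}-U_{a,j-1},\qquad U_{a,-1}=0.$$
The Fourier transform gives
$$\|U_{a,j}-U\|_{H^l}\lesssim\delta_j^{s-l}\quad(0\le l\le s),\qquad\|z_{a,j}\|_{H^l}\lesssim\delta_j^{s-l}\quad(l\ge0).\tag{7}$$

Let $x\in\operatorname{supp}(\phi_a\chi_j)$, $y\in\operatorname{supp}\rho_a$, and $\kappa\in[2^{-j},1]$. Then
$$\ell_i(x-\kappa y)=(1-\kappa)\ell_i(x)-\kappa h_i-\kappa\theta_i\cdot(y-x)\le2\delta_j-\kappa r/2<0.$$
So near $\operatorname{supp}(\phi_a\chi_j)$, the function $z_{a,j}$ involves only values of $U$ in $K$. Hence $P(\partial)z_{a,j}=0$ there.

Define
$$W=\sum_{j=0}^J\sum_a\phi_a\chi_jz_{a,j}\in C_c^\infty(B_2).$$
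On $K$ we have $W=\sum_a\phi_aU_{a,J}$. By (7), $\|W\|_{L^2}\lesssim1$ and $\|W\|_{H^l}\lesssim\tau^{l-s}$ for an integer $l>s$. Therefore
$$\|u-S_\tau W\|_{H^t(K)}\le\|u-W\|_{H^t(K)}+\|W-S_\tau W\|_{H^t}\lesssim\tau^{t-s}.\tag{8}$$

*Step 2: the residual.* We claim that $P(\partial)W$ is a sum, over $j=0,\dots,J$, of boundedly many terms $P_{\alpha,\beta}(\partial)f$ for each $j$, such that:

* $f$ satisfies the hypothesis of Lemma 6 with $\delta=\delta_j$;
* $\|f\|_{L^2}\lesssim\delta_j^{s-|\alpha|}$;
* $I\neq\emptyset$ unless $j=J$.

The transposed Leibniz rule reads
$$0=\phi_a\chi_jP(\partial)z_{a,j}=\sum_{\alpha,\beta}\frac{(-1)^{|\alpha|+|\beta|}}{\alpha!\,\beta!}P_{\alpha,\beta}(\partial)\Big[\delta_j^{-|\alpha|}(\partial^\beta\phi_a)\,z_{a,j}\prod_i\chi^{(\alpha_i)}(\ell_i/\delta_j)\Big].$$
The term $(\alpha,\beta)=(0,0)$ is $P(\partial)(\phi_a\chi_jz_{a,j})$, so it suffices to examine the other terms. Those with $\alpha\ne0$ have the claimed form with $I=\{i:\alpha_i>0\}$.

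For $\alpha=0$ and a fixed $\beta\neq0$, we sum over $a$ and $j$ first. Put $Y_j=\sum_a(\partial^\beta\phi_a)(U_{a,j}-U)$, so that $\|Y_j\|_{L^2}\lesssim\delta_j^s$. Since $\sum_a\partial^\beta\phi_a=0$ on $B_2$, summation by parts gives
$$\sum_{j=0}^J\sum_a\chi_j(\partial^\beta\phi_a)z_{a,j}=\sum_{j=1}^{J}(\chi_{j-1}-\chi_j)Y_{j-1}+\chi_JY_J .$$
The function $\chi_{j-1}-\chi_j$ vanishes where all $\ell_i\le\delta_j$. Hence the $j$th summand splits into at most $L$ pieces, each supported in one half-space $\{\ell_i\ge\delta_j\}$. For the last term take $I=\emptyset$. This proves the claim.

*Step 3: summation.* Apply Lemma 6 to each term, with $N>s$ when $I\ne\emptyset$. Let $w$ be the sum of the resulting functions. Since $\tau\delta_j\approx2^{J-j}$, the corresponding numbers $B$ sum to at most
$$C\tau^{-s}\sum_{j=0}^J(\tau\delta_j)^{s-N}\lesssim\tau^{-s}.$$
Thus $P(\partial)w=S_\tau P(\partial)W$ and $\|w\|_{H^t(K)}\lesssim\tau^{t-s}$.

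Take $v=S_\tau W-w$. Then $P(\partial)v=0$, and (8) gives the error bound. Fourier inversion represents $S_\tau W$ by a measure on $\{|\zeta|\le2\tau\}$ of mass $O(\tau^{n/2})$, which completes the proof. ∎

## 3. Polynomial solutions: proof of Theorem 1

### 3.1 Reduction and the homogeneous case

Fix a small constant $\varepsilon>0$ and put $R=\varepsilon p$. For bounded $p$ the approximant $q=0$ suffices, so assume that $p$ is large. Apply Proposition 5 with $C_0\tau=R$. By Cauchy's estimates, it remains to find $q$ in the approximation space with
$$\sup_{z\in\mathbb C^n,\ |z|\le2}|v(z)-q(z)|\lesssim e^{-cp}\|\nu\|.\tag{9}$$
We use the elementary bound
$$\sum_{j>N}\frac{a^j}{j!}\le\Big(\frac{ea}N\Big)^N\qquad(0\le a\le N).\tag{10}$$
It gives $|v-T_Nv|\le(2eR/N)^N\|\nu\|$ on $\{|z|\le2\}$ whenever $N\ge2R$.

If $P$ is homogeneous, then $T_pv\in\mathbb T_p(P)$. This proves (1) with the stated uniformity.

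### 3.2 A quantitative multiplicity estimate

For general $P$, Taylor polynomials of solutions need not be solutions. We use the following lemma instead.

**Lemma 7.** *Suppose that every irreducible factor of $P$ vanishes at $0$. There are an integer $b\geq1$ and a constant $C$ with the following property. For $N\ge1$ and polynomials $F,G$ with $\deg F\le N$, there is a polynomial $F_1$ such that*
$$\deg(PF_1)\le\deg F,\qquad\|F-PF_1\|\le C^N\|T_{bN}(F-PG)\|.$$

*Proof. Irreducible $P$.* After a linear change of variables, $P$ is monic of degree $m$ in $\zeta_n$. Write $\zeta=(\zeta',\zeta_n)$ and divide: $F=PF_1+F_0$, where $\deg_{\zeta_n}F_0<m$ and $\deg F_0\le\deg F$. If $F_0=0$ we are done, so normalize $\|F_0\|=1$.

Put $b=m^2$, $A=T_{bN}(F-PG)$ and $\epsilon=\|A\|$. We must show $\epsilon\ge C^{-N}$, and may assume $\epsilon\le1$.

Let $\lambda_1(\zeta'),\dots,\lambda_m(\zeta')$ be the roots of $P(\zeta',\cdot)$. They are $O(1+|\zeta'|)$. For a polynomial $H$, the product
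$$\mathcal N(H)(\zeta')=\prod_jH(\zeta',\lambda_j(\zeta'))$$
is therefore a polynomial of degree at most $m\deg H$.

Modulo $P$, the polynomial $F_0-A$ vanishes to order $bN+1$ at $0$. Since $P(0)=0$, the smallest root is $O(|\zeta'|^{1/m})$ as $\zeta'\to0$. Hence $\mathcal N(F_0-A)=o(|\zeta'|^{mN})$, and so
$$\mathcal N(F_0)=T_{mN}\big(\mathcal N(F_0)-\mathcal N(F_0-A)\big).$$
The bracket is bounded by $C^N\epsilon$ on the unit polydisc. Thus $\|\mathcal N(F_0)\|\le C^N\epsilon$.

For a lower bound, let $V$ be the part of $\{P=0\}$ on which the discriminant with respect to $\zeta_n$ is nonzero. Since $P$ is irreducible, $V$ is a connected complex manifold. Fix a closed ball $B'\subset\mathbb C^{n-1}$ on which the discriminant does not vanish, and let $V'\subset V$ be the compact set above it. Lagrange interpolation in $\zeta_n$ gives $\max_{V'}|F_0|\ge C^{-N}$.

As $N$ and $F_0$ vary, the plurisubharmonic functions $N^{-1}\log|F_0|$ are locally uniformly bounded above on $V$, and their maxima on $V'$ are bounded below. On a connected manifold, a sequence of plurisubharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ ([7, Theorem 4.1.9], applied in charts). Our family is therefore bounded in $L^1(V')$.

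Summing over the $m$ sheets gives $\int_{B'}\log|\mathcal N(F_0)|\ge-CN$. Hence $\|\mathcal N(F_0)\|\ge C^{-N}$, and $\epsilon\ge C^{-N}$ follows.

*Products.* Suppose that the lemma holds for $P_1$ and $P_2$ with integers $b_1,b_2$. Let $P=P_1P_2$, $b=b_1+b_2+\deg P$ and $\epsilon=\|T_{bN}(F-PG)\|$. The lemma for $P_1$ gives $F_1$ with $\|F-P_1F_1\|\le C^N\epsilon$. So $H=F_1-P_2G$ satisfies $\|T_{bN}(P_1H)\|\le C^N\epsilon$.

Let $\mu$ be the order of vanishing of $P_1$ at $0$. Let $\omega$ range over a small closed ball on which the lowest homogeneous part of $P_1$ does not vanish. Then $z^\mu/P_1(z\omega)$ is holomorphic and uniformly bounded on a fixed disc. Compare coefficients of $z^j$, for $j\le b_2N$, in
$$H(z\omega)=z^{-\mu}(P_1H)(z\omega)\cdot\frac{z^\mu}{P_1(z\omega)}.$$
This gives $\|T_{b_2N}H\|\le C^N\epsilon$.

The lemma for $P_2$ now gives $F_2$ with $\|F_1-P_2F_2\|\le C^N\epsilon$ and $\deg(P_2F_2)\le\deg F_1$. Hence $\|F-PF_2\|\le C^N\epsilon$ and $\deg(PF_2)\le\deg F$. ∎

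### 3.3 Completion of the proof

Assume statement 1 of Theorem 1. Let $N=\lfloor p/b\rfloor$ and
$$\Lambda(F)=F(\partial)v(0)=\int F\,d\nu .$$
This functional vanishes on multiples of $P$. By Lemma 7,
$$|\Lambda(F)|\le(CR)^N\|\nu\|\inf_G\|T_{bN}(F-PG)\|\qquad(\deg F\le N).$$
The right side is a seminorm on all polynomials. By Hahn–Banach, the restriction of $\Lambda$ to degree at most $N$ extends to a functional $\Lambda'$ on all polynomials obeying the same bound. Put
$$q(x)=\sum_\gamma\Lambda'(\zeta^\gamma)\,x^\gamma/\gamma!\,.$$
The functional $\Lambda'$ annihilates all multiples of $P$ and all monomials of degree greater than $bN$. Hence $q\in\mathbb T_p(P)$. Also $T_Nq=T_Nv$. By (10), on $\{|z|\le2\}$,
$$|q-T_Nq|\le(CR)^N\|\nu\|\sum_{j>N}\frac{(2n)^j}{j!}\le\Big(\frac{C'R}N\Big)^N\|\nu\|.$$
For small $\varepsilon$ this proves (9), and hence statement 2.

The converse is Malgrange's argument. Suppose $P=Q^lP_2$, where $Q$ is irreducible, $l\ge1$, $Q(0)\ne0$ and $Q\nmid P_2$. The operator $Q(\partial)$ is injective on polynomials, so all polynomial solutions satisfy $P_2(\partial)q=0$. Choose $\zeta$ with $Q(\zeta)=0\ne P_2(\zeta)$. Then $e^{\zeta\cdot x}$ is a solution that is not an $L^2(K)$ limit of polynomial solutions. ∎

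**Scaling.** For homogeneous $P$, averaged Taylor polynomials of solutions are solutions, because they commute with differentiation [5]. Subtracting one and using the Bramble–Hilbert lemma [5] gives the following form of (1). On a convex polytope of diameter $h$, with at most $L$ facets and containing a ball of radius $rh$,
$$\inf_{q\in\mathbb T_p(P)}|u-q|_{H^t}\le C\,(h/p)^{s-t}|u|_{H^s}\qquad(p\ge s-1).\tag{11}$$

**Elliptic systems.** Estimate (1) also holds for $d\times d$ systems $A(\partial)u=0$ whose entries are homogeneous of degree $m$ and whose determinant $P$ is elliptic. The Lamé system is an example.

To see this, let $E_P$ be a fundamental solution of $P(\partial)$, let $U$ be a compactly supported extension of $u$, and put $V=A(\partial)(E_P*U)$. By elliptic regularity, $\|V\|_{H^{s+(d-1)m}(K)}\lesssim\|u\|_{H^s(K)}$. In $K$ we have $P(\partial)V=0$ and $\operatorname{adj}A(\partial)V=u$. Approximate the components of $V$ in $H^{t+(d-1)m}(K)$ by Theorem 1, and apply $\operatorname{adj}A(\partial)$.

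## 4. The Helmholtz equation: proof of Theorem 2

Take $P=\zeta\cdot\zeta+k^2$, with $R$, $v$, $\nu$ as in §3.1. Proposition 5 is uniform in $k$, so it suffices to approximate $v$ with exponentially small error, uniformly in $k$.

**Spherical waves.** Let $\Pi_p$ project, on each sphere about $0$, onto spherical harmonics of degree at most $p$. It fixes polynomials of degree at most $p$, and $\Pi_pv\in\mathbb S_p(k)$ by separation of variables.

Spherical harmonics of different degrees belong to inequivalent representations of $O(n)$. So $\Pi_p$ is an orthogonal projection for the $O(n)$-invariant norm of $H^l(B_1)$, where $l=\lceil t\rceil$. Hence
$$\|v-\Pi_pv\|_{H^l(B_1)}\le\|v-T_pv\|_{H^l(B_1)}\lesssim(2e\varepsilon)^p\|\nu\|.$$

**Plane waves.** If $k>R$, then $v=\int(-\zeta\cdot\zeta/k^2)^je^{\zeta\cdot x}d\nu$ for every $j$. Letting $j\to\infty$ gives $v=0$, and we take $q=0$.

Now let $k\le R$. For polynomials $Y$ of degree at most $p$, put $\Lambda_k(Y)=\int Y(\zeta/(\mathrm ik))\,d\nu(\zeta)$. This functional vanishes on multiples of $x\cdot x-1$. So we may replace $Y$ by the harmonic polynomial that agrees with it on $S^{n-1}$. By the maximum principle, that polynomial has coefficient norm at most $C^p\max_{S^{n-1}}|Y|$. Thus
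$$|\Lambda_k(Y)|\le(CAR/k)^p\|\nu\|\max_{\mathcal D}|Y|.$$
By Hahn–Banach, $\Lambda_k(Y)=\sum_{d\in\mathcal D}c_dY(d)$ with $\sum|c_d|\le(CAR/k)^p\|\nu\|$.

The function $q=\sum c_de^{\mathrm ikd\cdot x}$ satisfies $T_pq=T_pv$. Using $k\le R$ and (10), on $\{|z|\le2\}$ we get
$$|q-T_pq|\le\Big(\frac{CAR}k\Big)^p\|\nu\|\sum_{j>p}\frac{(2k)^j}{j!}\le(CA)^p\|\nu\|\sum_{j>p}\frac{(2R)^j}{j!}\le(2eCA\varepsilon)^p\|\nu\|.$$
For small $\varepsilon$, independent of $k$, this gives (9). ∎

## 5. The cone condition: proof of Theorem 3

Let $E$ be the standard fundamental solution of $\Delta$. For a unit vector $e$, write
$$\Gamma(\beta,R)=\{x:\ 0<|x|<R,\ \angle(x,e)<\beta\}.$$
The next lemma lets us use planar harmonic measure in every dimension.

**Lemma 8.** *Let $h$ be harmonic in $\Gamma(\beta,R)$, where $0<\beta<\pi$. Then $z\mapsto h(ze)$ extends to a holomorphic function $\Phi$ on $\{0<|z|<R,\ |\arg z|<\beta\}$. If $0<\epsilon\le1/2$, $|\arg z|+\epsilon\le\beta$ and $2|z|\le R$, then*
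$$|\Phi(z)|\le C\epsilon^{-M_0}\sup\big\{|h(x)|:\ |z|/2<|x|<2|z|,\ \angle(x,e)<|\arg z|+\epsilon\big\},$$
*where $M_0=M_0(n)$ is an integer and $C=C(n,\beta)$.*

*Proof.* Put $\kappa=(n-2)/2$ and $H(a,\omega)=\exp(\kappa a)\,h(\exp(a)\omega)$ for $\omega\in S^{n-1}$. Then $\partial_a^2H+\Delta_SH-\kappa^2H=0$. For each $a<\log R$, solve the wave equation on the sphere
$$\partial_\sigma^2W=(\Delta_S-\kappa^2)W,\qquad W|_{\sigma=0}=H,\qquad\partial_\sigma W|_{\sigma=0}=\mathrm i\partial_aH.$$
By finite propagation speed, $W(a,\sigma,\omega)$ is well defined and smooth for $\angle(\omega,e)+|\sigma|<\beta$.

The function $(\partial_\sigma-\mathrm i\partial_a)W$ solves the same wave equation with zero Cauchy data, so it vanishes. Therefore $W(a,\sigma,e)$ is holomorphic in $a+\mathrm i\sigma$. Set $\Phi(z)=z^{-\kappa}W(\log|z|,\arg z,e)$.

For the bound, multiply the Cauchy data by a cutoff that equals $1$ on the cap of radius $|\arg z|+\epsilon/4$ about $e$ and is supported in the cap of radius $|\arg z|+\epsilon/2$. This does not change the value defining $\Phi(z)$. Energy estimates, Sobolev embedding and interior derivative estimates for $h$ bound that value with a loss of a fixed power of $\epsilon^{-1}$. ∎

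From now on, $\beta=\lambda\pi/2$ and $d(x)=\operatorname{dist}(x,D)$.

### 5.1 The upper bound

*Step 1: reduction to integer $s\ge2$.* Let $\mathcal E$ be the extension operator of [15], followed by a cutoff. The map $\Pi u=u-(E*\mathcal E\Delta u)|_D$ is a bounded projection onto the harmonic functions in every $H^\sigma(D)$.

Let $\pi_p$ be the $H^t(D)$-orthogonal projection onto $\mathbb T_p(\Delta)$. Then $(I-\pi_p)\Pi$ is bounded on $H^t(D)$, uniformly in $p$. By interpolation, it suffices to prove (a) for integers $s\ge2$ with $s>t$.

*Step 2: duality.* Let $f\in H^{-t}(\mathbb R^n)$ have norm $1$, be supported in $\overline D$, and annihilate $\mathbb T_p(\Delta)$. Let $U=\mathcal Eu$. By Hahn–Banach, it suffices to prove
$$|\langle f,U\rangle|\lesssim p^{-\lambda(s-t)}\|U\|_{H^s}.$$

The potential $g=E*f$ is harmonic outside $\overline D$. It is bounded on compact subsets of this exterior, uniformly in $f$. For $y$ in a fixed distant ball, the Taylor polynomials of $E(y-\cdot)$ are harmonic and converge geometrically near $\overline D$. So $|g|\lesssim2^{-p}$ on that ball. The three-balls inequality and the connectedness of the exterior now give
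$$|g|+|\nabla g|+|\nabla^2g|\le C\exp(-cp)\quad\text{on each fixed compact subset of }\mathbb R^n\setminus\overline D.\tag{12}$$

*Step 3: propagation to the boundary.* Let $h$ be a second derivative of $g$. Let $\delta>0$ be small and $\delta\le d(y)<2\delta$. With a small constant $c_1>0$, put
$$\mathcal M(y)=\delta^n+\sup_{d(x)\ge c_1\delta}(1+|x-y|/\delta)^{-n}|h(x)|.$$
We claim that
$$|h(y)|\lesssim\mathcal M(y)\exp(-cp\,\delta^{1/\lambda}).$$

Let $e$ be the axis of the exterior cone at $y$, and let $\Phi(z)=h(y+ze)$. Since $h$ is harmonic in $B(y,\delta)$, there is $\eta=\eta(n)\in(0,1/4)$ such that $\Phi$ is holomorphic and $O(\mathcal M(y))$ on $\{|z|<2\eta\delta\}$.

Consider the shifted sector
$$\Sigma=\{z:\ 0<|z-\eta\delta|<r_0/8,\ |\arg(z-\eta\delta)|<\beta\}.$$
For $z\in\Sigma$ we have $\beta-|\arg z|\ge2\epsilon$, where $\epsilon=\eta\delta\sin\beta/(2|z|)$. With this $\epsilon$, the set in Lemma 8 lies at distance at least $c_1\delta$ from $D$. Hence, with $N=n+M_0$, the function
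$$\Xi(z)=(1+z/\delta)^{-N}\Phi(z)$$
is holomorphic and $O(\mathcal M(y))$ on $\Sigma'=\Sigma\cup\{|z|<2\eta\delta\}$.

Let $\Delta_0\subset\Sigma$ be a closed disc of small fixed radius about $\eta\delta+r_0/16$. By (12) and interior analyticity estimates, on $\Delta_0$ we have
$$|\Xi|\lesssim\delta^N\exp(-cp)\le\mathcal M(y)\exp(-cp).$$

The map $z\mapsto(z-\eta\delta)^{1/\lambda}$ sends $\Sigma$ onto a fixed half-disc. By Hopf's lemma, the harmonic measure of $\partial\Delta_0$ in $\Sigma\setminus\Delta_0$ at $3\eta\delta/2$ is at least $c\delta^{1/\lambda}$. By domain monotonicity and Harnack's inequality on $\{|z|<2\eta\delta\}$, a bound of the same form holds in $\Sigma'\setminus\Delta_0$ at $0$. The two-constants theorem proves the claim.

*Step 4: summation.* Let $h_\delta$ be the convolution of $h$ with a radial mollifier of radius $c_1\delta/4$. Convolution with a second derivative of $E$ is a bounded Fourier multiplier, so $\|h_\delta\|_{L^2(\mathbb R^n)}\lesssim\delta^{-t}$. By the mean value property, $h=h_\delta$ where $d\ge c_1\delta/2$, and
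$$\mathcal M(y)^2\lesssim\delta^{2n}+\delta^{-n}\int(1+|x-y|/\delta)^{-2n}|h_\delta(x)|^2dx .$$
Thus $\|\mathcal M\|_{L^2(\delta\le d<2\delta)}\lesssim\delta^{-t}$.

Let $G$ be a large ball containing $\operatorname{supp}U$, with $\overline D$ removed. Step 3 and (12) give
$$\|d^s\nabla^2g\|^2_{L^2(G)}\lesssim\exp(-cp)+\sum_{\delta\text{ dyadic}}\delta^{2(s-t)}\exp(-cp\delta^{1/\lambda})\lesssim p^{-2\lambda(s-t)}.$$

The one-dimensional Hardy inequalities, applied in Lipschitz charts, give for some $\delta_1>0$
$$\|d^aw\|_{L^2(G)}\lesssim\|d^{a+1}\nabla w\|_{L^2(G)}+\|w\|_{L^2(G\cap\{d>\delta_1\})}\qquad(a\ge0),$$
$$\|d^{-l}F\|_{L^2(G)}\lesssim\|F\|_{H^l(G)}\qquad(F\in H_0^l(G),\ l\in\mathbb N_0).$$
Using the first inequality twice, together with (12), we obtain $\|d^{s-2}g\|_{L^2(G)}\lesssim p^{-\lambda(s-t)}$.

Since $\Delta U$ vanishes in $D$, it belongs to $H_0^{s-2}(G)$. Therefore
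$$|\langle f,U\rangle|=|\langle f,E*\Delta U\rangle|=\Big|\int_Gg\,\Delta U\Big|\le\|d^{s-2}g\|_{L^2(G)}\|d^{2-s}\Delta U\|_{L^2(G)}\lesssim p^{-\lambda(s-t)}\|U\|_{H^s}.$$
The second equality follows by approximating $\Delta U$ in $H^{s-2}$ by functions in $C_c^\infty(G)$. This proves (a). ∎

### 5.2 The lower bound

We may assume $D\cap B_{r_1}=B_{r_1}\setminus\overline\Gamma$, where $\Gamma=\Gamma(\beta,\infty)$ has axis $e$. Put
$$\delta=p^{-\lambda},\qquad G_0=\partial_e^nE(\cdot-e),\qquad u_p(x)=\delta^{t-n/2}G_0(x/\delta).$$
All derivatives of $G_0$ are square integrable outside any ball about $e$. By scaling and interpolation, $\|u_p\|_{H^s(D)}\lesssim\delta^{t-s}$ for large $p$. It therefore suffices to show that the $H^t(D)$ distance from $u_p$ to $\mathbb T_p(\Delta)$ is bounded below.

Suppose instead that $\|u_p-q_p\|_{H^t(D)}\to0$ along a subsequence, with $q_p\in\mathbb T_p(\Delta)$. Define
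$$Q_p(x)=\delta^{n/2}(\partial_e^tq_p)(\delta x),\qquad\Phi_p(z)=Q_p(ze).$$
Then $\|Q_p-\partial_e^tG_0\|_{L^2(D/\delta)}\to0$. The mean value property has two consequences:

* For each fixed $c>0$, the functions $Q_p$ are uniformly bounded on $\{|x|\le r_1/(2\delta),\ \operatorname{dist}(x,\Gamma)\ge c\}$.
* For $-1<z<0$, we have $\Phi_p(z)\to c_2(1-z)^{2-2n-t}$, where $c_2\neq0$.

Let $\Sigma_p=\{|\arg(z+1)|<\beta,\ 0<|z+1|<r_1/(8\delta)\}$. On its straight sides, $|z|\ge\sin\beta$ and $|\arg z|-\beta\ge\sin\beta/|z|$. Apply Lemma 8 with axis $-e$, half-angle $\pi-\beta$ and $\epsilon=\sin\beta/(2|z|)$. It gives $|\Phi_p(z)|\lesssim|z+2|^{M_0}$ on these sides.

The polynomial $\Phi_p$ has degree at most $p$ and is uniformly bounded on $[-r_1/(4\delta),-1]$. By Bernstein's growth inequality, $|\Phi_p|\le C^p$ on the arc of $\partial\Sigma_p$. The harmonic measure of this arc at $z$ is
$$O\big((\delta|z+1|)^{1/\lambda}\big)=O\big(|z+1|^{1/\lambda}/p\big).$$
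The two-constants theorem, applied to $(z+2)^{-M_0}\Phi_p$, yields
$$|\Phi_p(z)|\le C|z+2|^{M_0}\exp\big(C|z+1|^{1/\lambda}\big)\qquad(z\in\Sigma_p).$$

By Montel's theorem, a subsequence converges to a function holomorphic on $\{|\arg(z+1)|<\beta\}$. This function equals $c_2(1-z)^{2-2n-t}$ on $(-1,0)$. That is impossible, since the sector contains the pole $z=1$. This proves (b). ∎

## 6. Virtual elements: proof of Theorem 4

Functions in this section are real-valued. The boundary of each element is partitioned into flat faces $F$. Each face is shared by two elements or lies in $\partial\Omega$. We make no assumption on the size of the faces.

### The method

As in [10], let
$$V(K)=\{v\in H^1(K):\ \Delta v=0,\ \partial_{\mathbf n}v|_F\in\mathbb P_{p-1}(F)\text{ for all }F\subset\partial K\}.$$
The degrees of freedom are the moments against $\mathbb P_{p-1}(F)$ on all faces. By Green's formula they are unisolvent, and they determine the energy projection $\Pi_K:V(K)\to\mathbb T_p(\Delta)$, normalized to preserve the boundary mean.

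Let $V_g$ consist of the functions that lie in $V(K)$ on each element, have matching moments on interior faces, and have the moments of $g=u|_{\partial\Omega}$ on boundary faces. The method finds $u_h\in V_g$ such that $\sum_Ka_K(u_h,w)=0$ for all $w\in V_0$, where
$$a_K(v,w)=(\nabla\Pi_Kv,\nabla\Pi_Kw)_K+S_K(v-\Pi_Kv,\,w-\Pi_Kw).$$

We change only the stabilization $S_K$. Let $(\mu_i)$ be a basis of the space $\mathcal P$ of facewise polynomials of degree at most $p-1$ with zero mean on $\partial K$. Put
$$b_i(v)=\int_{\partial K}\mu_iv,\qquad\mathsf V_{ij}=-\int_{\partial K}\!\int_{\partial K}E(x-y)\mu_i(x)\mu_j(y),\qquad S_K(v,w)=b(v)^{T}\mathsf V^{-1}b(w).\tag{13}$$
This uses only the degrees of freedom and a standard single-layer matrix. The idea of stabilizing in the dual space is due to Bertoluzza, Manzini, Pennacchio and Prada [3]. Elementwise boundary integral operators are used in BEM-based finite elements [14].

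### Stability

For $\mu=\sum c_i\mu_i$, the single-layer energy $c^T\mathsf Vc$ is the square of
$$\|\mu\|_*=\sup_{0\ne w\in H^1(\mathbb R^n)}\frac{\int_{\partial K}\mu w}{\|\nabla w\|_{L^2(\mathbb R^n)}}.$$
Hence $\mathsf V$ is positive definite, and
$$S_K(v,v)^{1/2}=\sup_{0\neq\mu\in\mathcal P}\frac{\int_{\partial K}\mu v}{\|\mu\|_*}.$$

For $v\in V(K)$, choose $\mu=\partial_{\mathbf n}v\in\mathcal P$. Green's formula gives $\|\mu\|_*\le|v|_{H^1(K)}$ and $\int_{\partial K}\mu v=|v|^2_{H^1(K)}$. So $S_K(v,v)\ge|v|_{H^1(K)}^2$.

Conversely, $v$ minus its mean has an extension $w$ with $\|\nabla w\|_{L^2(\mathbb R^n)}\le C(n,r)|v|_{H^1(K)}$. So $S_K(v,v)\lesssim|v|^2_{H^1(K)}$. Therefore, for all $p$,
$$|v|^2_{H^1(K)}\le a_K(v,v)\le C(n,r)\,|v|^2_{H^1(K)}\qquad(v\in V(K)).\tag{14}$$
The broken seminorm $|\cdot|_h=(\sum_K|\cdot|_{H^1(K)}^2)^{1/2}$ is a norm on $V_0$, so the method is well posed.

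### The error

We follow the abstract argument of [10]. Let $q$ be any piecewise harmonic polynomial of degree at most $p$, and let $u_I\in V_g$ have the same moments as $u$. By Green's formula, $u_I$ is an energy projection of $u$ onto each $V(K)$. Hence $|u-u_I|_h$ and $|u_I-q|_h$ are both at most $|u-q|_h$.

Put $w=u_h-u_I\in V_0$. Since $a_K(q,w)=(\nabla q,\nabla w)_K$, (14) gives
$$|w|_h^2\le-\sum_Ka_K(u_I,w)\le C|u-q|_h|w|_h+\Big|\sum_K\int_{\partial K}\partial_{\mathbf n}u\;w\Big|.$$

Let $\pi_F$ be the $L^2(F)$ projection onto $\mathbb P_{p-1}(F)$. The function $\pi_Fw$ is single-valued on interior faces and zero on boundary faces. Since $s>1/2$, $\nabla u$ has single-valued traces. So the last sum equals
$$\sum_K\sum_{F\subset\partial K}\int_F(I-\pi_F)\partial_{\mathbf n}u\;(I-\pi_F)(w|_K).$$

For $1/2<a\le p$ and $\varphi\in H^a(K)$,
$$\sum_{F\subset\partial K}\|(I-\pi_F)\varphi\|_{L^2(F)}^2\lesssim(h_K/p)^{2a-1}|\varphi|^2_{H^a(K)}.$$
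To see this, rescale, subtract an averaged Taylor polynomial of degree $\lceil a\rceil-1$, and extend to $\mathbb R^n$. On each of the at most $L$ facet hyperplanes, the trace lies in $H^{a-1/2}$. The classical Jackson inequality on a cube containing the facet then gives one polynomial that serves for all faces in that facet.

Apply this bound to $\nabla u$ with $a=s$ and to $w$ with $a=1$. We obtain
$$|u-u_h|_h\lesssim|u-q|_h+\Big(\sum_K(h_K/p)^{2s}|u|^2_{H^{1+s}(K)}\Big)^{1/2}.$$
Choosing $q$ on each element by (11) proves Theorem 4. ∎
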